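# Quantum SL(2) at every q, and its modular double, as semi-infinite cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Zeitlin realized $SL_q(2)$ as the degree-zero semi-infinite cohomology of two braided vertex operator algebras with Virasoro central charges $c+\bar c=26$, for real irrational level. We extend this to every central charge, and hence to every $q\in\mathbb C^\times$, including all roots of unity. We also determine the cohomology in every degree. Finally, at irrational level we prove their prediction that the double lattice of degenerate modules yields the modular double.

## 1. Introduction

For $t\in\mathbb C^\times$ put
$$c(t)=13-6t-6t^{-1},\qquad h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t},\qquad q=e^{\pi it}.$$
The level $\varkappa$ of [FZ1] is $1/t$. We have $c(t)+c(-t)=26$. For Virasoro modules $M,\bar M$ of these two central charges write
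$$H^k(M,\bar M)=H^{\frac\infty2+k}(\mathrm{Vir},\mathbb C\mathbf c,M\otimes\bar M).$$
Let $O_q$ be the quantized coordinate Hopf algebra of $SL_2$, called $SL_q(2)$ in [FZ1]. Let $\nabla_\lambda$ be its dual Weyl comodule of dimension $\lambda+1$, with simple socle $E_\lambda$. Let $L(h)$ be the simple Virasoro module of highest weight $h$.

### Previous results

For $t\in\mathbb R\setminus\mathbb Q$, Frenkel and Zeitlin [FZ1] constructed a braided vertex operator algebra (VOA)
$$\mathbb F_t=\bigoplus_{\lambda\ge0}L(h_{\lambda+1,1})\otimes\nabla_\lambda .$$
They proved that $H^0(\mathbb F_t,\mathbb F_{-t})\cong O_q$ under the Lian–Zuckerman product, and identified $H^3$ as a vector space. This built on work of Frenkel and Styrkas [FS]. A version for $GL_q(2)$, with the same restriction on $t$, is in [FZ2]. I know of no stronger result of this kind.

Section 7 of [FZ1] predicts that the full double lattice $h_{r,s}$ gives Faddeev's modular double [Fa]. It also poses the rational case as a problem.

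The underlying Virasoro tensor categories have since been constructed at all central charges [CJORY]. Their rigidity and fusion rules are studied in [CJORY, MY1, MS, Mc].

### New results

Section 4 defines a braided VOA $\mathbb F_t$ for every $t\in\mathbb C^\times$, and shows that it is the algebra of [FZ1] when $t\in\mathbb R\setminus\mathbb Q$. For rational $t$ it can be logarithmic. Since $t$ and $-t$ may be interchanged, we state the theorems for $\operatorname{Re}t\ge0$.

**Theorem A.** *Let $t\ne0$, $\operatorname{Re}t\ge0$, and $N=2/t$. Put $H^\bullet=H^\bullet(\mathbb F_t,\mathbb F_{-t})$.*

1. *$H^0\cong O_q$ as an algebra and as an $O_q$-bicomodule.*
2. *If $N\notin\mathbb Z$, then $H^\bullet\cong O_q\otimes\Lambda[\eta]$ as graded algebras, with $\deg\eta=3$.*
3. *If $N\in\mathbb Z$, then $H^k=0$ for $k\notin\{0,1,2,3\}$, and*
$$H^3\cong O_q,\qquad H^1\cong H^2\cong O_q\otimes E_N$$
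*as left $O_q$-modules and bicomodules, where $E_N$ carries only a right coaction. Thus $H^\bullet$ is free over $O_q$, with ranks $1,2,2,1$ for odd $N$ and $1,3,3,1$ for even $N$.*

The bicomodule statement in (1) recovers the coproduct of $O_q$.

**Theorem B.** *Let $t\in\mathbb C\setminus\mathbb Q$ and $\tilde q=e^{\pi i/t}$. The space*
$$\mathbb D_t=\bigoplus_{\lambda,\mu\ge0}L(h_{\lambda+1,\mu+1})\otimes\nabla^{q}_\lambda\otimes\nabla^{\tilde q}_\mu$$
*is a braided VOA containing $\mathbb F_t$ and $\mathbb F_{1/t}$. For $\operatorname{Re}t\ge0$ there is an isomorphism of graded algebras and bicomodules*
$$H^\bullet(\mathbb D_t,\mathbb D_{-t})\cong O_q\otimes O_{\tilde q}\otimes\Lambda[\eta],\qquad \deg\eta=3 .$$

The algebra $O_q\otimes O_{\tilde q}$ is the coordinate form of the modular double. The prediction in [FZ1] is phrased in terms of Fock spaces; as in their main theorem, we use the corresponding irreducible modules. At roots of unity we obtain all of $O_q$. We do not address the further question in [FZ1] of realizing its finite-dimensional quotient by a subquotient VOA.

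The argument of [FZ1] relies on semisimplicity, which fails at rational $t$. We instead define $\mathbb F_t$ by generators and relations and prove that its size does not change when $t$ specializes. One operator product then gives a map $O_q\to H^0$, and the fundamental theorem of Hopf modules reduces everything else to a finite computation.

## 2. Background

### Virasoro modules

Let $M(h)$ denote a Verma module and $M'$ the contragredient of $M$. A *weight* is a generalized $L_0$-eigenvalue. Put
$$\mathfrak n=\bigoplus_{k\ge1}\mathbb CL_{-k},\qquad \mathfrak m=\bigoplus_{k\ge2}\mathbb CL_{-k},$$
and abbreviate $M/\mathfrak mM$ to $M/\mathfrak m$, and likewise for $\mathfrak n$.

**(V1)** (Feigin–Fuchs, Astashkevich; see [CJORY, §2.2].) A Verma module has at most one singular vector of each level, up to scalar. For $r,s\ge1$, the module $M(h_{r,s})$ has one of level $rs$ and weight $h_{-r,s}$. It has the form $(L_{-1}^{rs}+\cdots)v$, with coefficients in $\mathbb C[t^{\pm1}]$. For $t\notin\mathbb Q$ it generates the maximal proper submodule. The universal Virasoro VOA $V$ is simple if $t\notin\mathbb Q_{>0}$.

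Set
$$\Delta_\lambda=h_{\lambda+1,1}=\tfrac{\lambda(\lambda+2)}4\,t-\tfrac\lambda2,\qquad K_\lambda=M(\Delta_\lambda)/M(\Delta_\lambda+\lambda+1).$$
If $v_\lambda$ is the highest weight vector, then $K_\lambda$ is free over $U(\mathfrak m)$ with basis $L_{-1}^jv_\lambda$, $0\le j\le\lambda$. We have $K_0=V$. Put $X=K_1$ and $x=v_1$, so that $L_{-1}^2x=tL_{-2}x$.

**(V2)** [CJORY, HLZ]. For every $t$, the lower-bounded weight-graded modules with $\dim M/\mathfrak m<\infty$ form an abelian category $\mathcal C$, closed under subquotients and contragredients. It is a braided tensor category with unit $V$ and right exact product $\boxtimes$, with the following properties.

- Morphisms $M_1\boxtimes M_2\to W$ correspond to logarithmic intertwining operators $\mathcal Y$. Equivalently, they correspond to *intertwining maps* $I=\mathcal Y(\cdot,1)\cdot:M_1\otimes M_2\to\prod_\delta W_\delta$, that is, linear maps satisfying the Jacobi identity. The homogeneous components of the universal $I$ span $M_1\boxtimes M_2$.
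- Products and iterates of intertwining operators converge absolutely for $z_1>z_2>z_1-z_2>0$, and the associator identifies them.
- The braiding is $\sigma\,\mathcal Y(a,z)b=e^{zL_{-1}}\mathcal Y(b,e^{\pi i}z)a$. The twist $\theta=e^{2\pi iL_0}$ satisfies $\theta_{M_1\boxtimes M_2}=\sigma^2(\theta\boxtimes\theta)$.
- There is a natural isomorphism $\operatorname{Hom}(M_1,M_2')\cong\operatorname{Hom}(M_1\boxtimes M_2,V')$ [ALSW].

The braided tensor structure extends to unions of objects of $\mathcal C$ [CMY]. We suppress associators and write $X^n=X^{\boxtimes n}$.

**(V3)** [CJORY]. For $t\notin\mathbb Q$ the category $\mathcal C$ is semisimple, and
$$X\boxtimes K_\lambda\cong K_{\lambda+1}\oplus K_{\lambda-1}\quad(\lambda\ge1),\qquad L(h_{r,1})\boxtimes L(h_{1,s})\cong L(h_{r,s}).$$

### The quantum group

Choose $\beta$ with $\beta^2=-q$ and put $J=\begin{pmatrix}0&\beta\\ \beta^{-1}&0\end{pmatrix}$. The algebra $O_q$ is generated by $T_{ab}$, $a,b\in\{1,2\}$, subject to
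$$\sum_{c,d}J_{cd}T_{ac}T_{bd}=J_{ab},\qquad \sum_{a,b}J_{ab}T_{ac}T_{bd}=J_{cd}.\tag{2.1}$$
Written out, these are the relations of [FZ1], such as $T_{11}T_{12}=q^{-1}T_{12}T_{11}$ and $T_{11}T_{22}-q^{-1}T_{12}T_{21}=1$. The coproduct is $T_{ab}\mapsto\sum_cT_{ac}\otimes T_{cb}$.

The space $E=\mathbb C\epsilon_1\oplus\mathbb C\epsilon_2$ is a left comodule by $\epsilon_a\mapsto\sum_b T_{ab}\otimes\epsilon_b$, and a right comodule by $\epsilon_b\mapsto\sum_a\epsilon_a\otimes T_{ab}$. The comodule $\nabla_\lambda$ is the degree-$\lambda$ part of the quantum plane $T(E)/(\sum J_{ab}\epsilon_a\epsilon_b)$. We use two standard facts; see [PW, Do].

**(Q1)** $\operatorname{Ext}^k(\mathbb C,\nabla_\lambda)$ is $\mathbb C$ for $k=\lambda=0$, and zero otherwise.

**(Q2)** Let $\ell$ be the order of $q^2$. If $\ell\in\{1,\infty\}$, comodules are semisimple and $\nabla_\lambda=E_\lambda$. Otherwise write $\lambda=k\ell+r$ with $0\le r<\ell$. Then $\dim E_\lambda=(k+1)(r+1)$. If $k=0$ or $r=\ell-1$, then $\nabla_\lambda$ is simple. In the remaining cases its composition factors are $E_\lambda$ and $E_{k\ell-r-2}$, once each.

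## 3. Fusion with X at every central charge

In this section $t\in\mathbb C^\times$ is arbitrary. Proposition 3.1 is known at minimal-model central charges [MS], and self-duality of $X$ is known from [CJORY, MY1, MS, Mc]. We need the exact sequences and the explicit braiding at every $t$, so we give uniform proofs.

The Jacobi identity gives, for $n\in\mathbb Z$,
$$L_nI(a\otimes b)=I(a\otimes L_nb)+\sum_{j\ge0}\tbinom{n+1}{j}I(L_{j-1}a\otimes b),\tag{3.1}$$
$$I(L_na\otimes b)=\sum_{j\ge0}(-1)^j\tbinom{n+1}{j}\bigl(L_{n-j}I(a\otimes b)+(-1)^nI(a\otimes L_{j-1}b)\bigr).\tag{3.2}$$
Let $I$ be defined on $X\otimes K_\lambda$, with $\lambda\ge1$. For $n\le-2$, these identities express $I(a\otimes L_nb)$ and $I(L_na\otimes b)$ through the action of $\mathfrak m$ and values of $I$ of smaller total level. Induction, as in [Na], gives the first statement below. Using also (3.1) for $n=0,-1$ gives the second.

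**(I1)** Modulo $\mathfrak m$, every value of $I$ is a linear combination of the $2\lambda+2$ values $I(L_{-1}^kx\otimes L_{-1}^lv_\lambda)$ with $k\le1$, $l\le\lambda$.

**(I2)** Every value of $I$ is obtained from $I(x\otimes v_\lambda)$ by applying operators $L_n$, $n\le0$, and taking linear combinations that are finite in each weight.

In both statements the coefficients lie in $\mathbb C[t^{\pm1}]$.

By (3.2) and $L_{-1}^2x=tL_{-2}x$, the series $f(z)=\mathcal Y(x,z)v_\lambda$ satisfies the Belavin–Polyakov–Zamolodchikov equation
$$f''+\frac tz f'-\frac{t\Delta_\lambda}{z^2}f=t\sum_{j\ge1}z^{j-2}L_{-j}f.\tag{3.3}$$
Its exponents at $0$ are $\rho_\pm=\Delta_{\lambda\pm1}-\Delta_1-\Delta_\lambda$.

For the universal $I$, let $w$ be the image of $I(x\otimes v_\lambda)$ in $Z_\lambda=(X\boxtimes K_\lambda)/\mathfrak n$. Then (I2) and (3.3) give
$$f(z)\equiv z^{L_0-\Delta_1-\Delta_\lambda}w,\qquad (L_0-\Delta_{\lambda+1})(L_0-\Delta_{\lambda-1})w=0,\qquad Z_\lambda=\mathbb Cw+\mathbb CL_0w.\tag{3.4}$$

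**Proposition 3.1.** *Let $\lambda\ge1$ and choose a sign with $\pm(\lambda+1)t\notin\mathbb Z_{<0}$. There is an exact sequence*
$$0\to K_{\lambda\mp1}\to X\boxtimes K_\lambda\to K_{\lambda\pm1}\to0 .$$

*Proof.* **Step 1: generic intertwining maps.** For irrational $t$, (V3) gives nonzero intertwining maps $I_\pm$ into $K_{\lambda\pm1}$. Write the corresponding $f$ as $\sum_{k\ge0}w_kz^{\rho_\pm+k}$. Equation (3.3) becomes
$$k\bigl(k\mp1\pm(\lambda+1)t\bigr)w_k=t\sum_{j\ge1}L_{-j}w_{k-j}.\tag{3.5}$$
By (I2) we have $w_0\ne0$, and we normalize $w_0=v_{\lambda\pm1}$.

By (3.5) and (I2), the matrix coefficients of $I_\pm$ in PBW bases are rational functions of $t$. Each weight component of the Jacobi identity is a finite identity between rational functions. It holds at all irrational $t$, hence identically. So $I_\pm$ are intertwining maps over the field $\mathbb K$ of rational functions.

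**Step 2: $X\boxtimes K_\lambda$ is $U(\mathfrak m)$-free, with the character of $K_{\lambda+1}\oplus K_{\lambda-1}$.** Let $R\subset\mathbb K$ be the local ring at the given $t$. Grade the module $W_{\mathbb K}=K_{\lambda+1}\oplus K_{\lambda-1}$ over $\mathbb K$ by the value at $t$ of the $L_0$-eigenvalue. In degree $\delta$, the operator $L_0$ satisfies a monic polynomial over $R$ whose reduction has $\delta$ as its only root.

Let $I=I_+\oplus I_-$, restricted to the $R$-forms of $X$ and $K_\lambda$. Let $W_R$ be the $R$-span of the homogeneous components of its values. By (3.1), $W_R$ is Virasoro-stable. Its $\mathbb K$-span is $L_0$-stable, so contains both $v_{\lambda\pm1}$ and equals $W_{\mathbb K}$.

Let $Y$ be the image of $I$ in $\prod_\delta(W_R/\mathfrak m)_\delta$. It has $2\lambda+2$ generators by (I1), and it is $L_0$-stable by (3.1). So $L_0$ satisfies a monic polynomial on $Y$. Monic polynomials over $R$ with coprime reductions are comaximal. Hence $Y$ is supported in finitely many degrees, and the projections to these degrees are polynomials in $L_0$. Therefore $Y$ is graded and equals $W_R/\mathfrak m$. The same argument over $\mathbb C$ gives
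$$\dim(X\boxtimes K_\lambda)/\mathfrak m\le2\lambda+2.\tag{3.6}$$

Since $R$ is local, $W_R/\mathfrak m$ has $2\lambda+2$ homogeneous generators. Their lifts generate $W_R$ over $R\otimes U(\mathfrak m)$. They also generate $W_{\mathbb K}$, which is graded free of rank $2\lambda+2$, so they form a basis.

The specialization $W$ of $W_R$ at $t$ is therefore an object of $\mathcal C$, free of rank $2\lambda+2$ over $U(\mathfrak m)$, with the stated character. Specializing $I$ gives a surjection $X\boxtimes K_\lambda\to W$. It splits over $U(\mathfrak m)$, so (3.6) and the graded Nakayama lemma show that it is an isomorphism.

**Step 3: the sequence.** For the chosen sign, the coefficient on the left of (3.5) is nonzero for all $k\ge1$. So $I_\pm$ specializes at $t$ and gives a surjection $X\boxtimes K_\lambda\to K_{\lambda\pm1}$.

By Step 2 its kernel $P$ is $U(\mathfrak m)$-free with the character of $K_{\lambda\mp1}$. The weights of $P/\mathfrak m$, and so those of $P/\mathfrak n$, are thus among $\Delta_{\lambda\mp1}+j$, $0\le j\le\lambda+1$. Consider the exact sequence
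$$H_1(\mathfrak n,K_{\lambda\pm1})\to P/\mathfrak n\to Z_\lambda\to\mathbb C\to0 .$$
By the Verma resolution, the first term has the single weight $\Delta_{\lambda\mp1}+\lambda+1\pm(\lambda+1)t$. By hypothesis this is not a weight of $P/\mathfrak n$. Hence $\dim P/\mathfrak n\le1$ by (3.4).

So $P$ is a highest weight module with the character of $K_{\lambda\mp1}$. Uniqueness of singular vectors gives $P\cong K_{\lambda\mp1}$. ∎

Put $A=e^{\pi it/2}$. For a morphism acting on adjacent tensor factors, a subscript $j$ indicates positions $j,j+1$.

**Proposition 3.2.** *There are morphisms $u:V\to X^2$ and $e:X^2\to V$ with*
$$\sigma_{X,X}=A+A^{-1}ue,\qquad e_1u_2=e_2u_1=\mathrm{id}_X,\qquad eu=-q-q^{-1}.$$
*If $2t\notin\mathbb Z_{>0}$, then $e$ is surjective.*

*Proof.* By (3.4), $\sigma$ acts on $Z_1$ as $e^{\pi i(L_0-2\Delta_1)}$. Its eigenvalue is $A$ in weight $\Delta_2=2t-1$, and $-A^{-3}$ in weight $0$.

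*Case $2t\notin\mathbb Z_{>0}$.* Proposition 3.1 gives $0\to K_2\to X^2\xrightarrow{e}V\to0$. Since $\Delta_2\notin\mathbb Z_{\ge0}$, the weight $\Delta_2$ has multiplicity one in $X^2$ and is the lowest in its class modulo $\mathbb Z$. So $v_2$ survives in $Z_1$, and $\sigma=A$ on $K_2$. Therefore $\sigma-A=A^{-1}ue$ for some $u$.

*Case $2t\in\mathbb Z_{>0}$.* Proposition 3.1 gives $0\to V\xrightarrow{u}X^2\to K_2\to0$. Here $\Delta_2\ge0$ and $L_{-1}v_2\ne0$, so $\operatorname{Hom}(V,K_2)=0$. Thus $\sigma$ descends to $K_2$, where it equals $A$. Again $\sigma-A=A^{-1}ue$, now for some $e$.

In this case we must check that $e\ne0$. Suppose $\sigma=A$. If $t\in\mathbb Z$, the lowest weight $0$ occurs in $Z_1$, where $\sigma$ has eigenvalue $-A^{-3}=-A$. This is a contradiction. If $t\notin\mathbb Z$, the balancing identity makes $\theta$ a scalar on $X^3$. But its quotient $X\boxtimes K_2$ has weights $\Delta_3$ and $\Delta_1$, whose difference $3t-1$ is not an integer. This too is a contradiction.

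*Independence of $e_1,e_2:X^3\to X$.* In both cases the image of $e$ acts nontrivially on $P=\ker e$. If $e$ is surjective, this holds because $P\neq0$. Otherwise we are in the second case and the scalar $eu$ is zero, so $P$ contains the faithful module $u(V)\cong V$.

It follows that $e_1:X^4\to X^2$ is nonzero on $X^2\boxtimes P$, whereas $e_3$ vanishes there. A relation $e_1=\gamma e_2$ on $X^3$ would give $e_1=\gamma^2e_3$ on $X^4$, so no such relation holds. Naturality of the braiding gives
$$e_1\sigma_2\sigma_1=e_2,\qquad e_2\sigma_1\sigma_2=e_1.$$
In particular $e_2\ne0$, so $e_1,e_2$ are linearly independent.

*The remaining identities.* The endomorphisms $s=e_1u_2$, $s'=e_2u_1$ and $d=eu$ are scalars. Expanding the first naturality identity gives
$$(A^2+d+A^{-2}ss')\,e_1+s\,e_2=e_2 .$$
So $s=1$. The second identity likewise gives $s'=1$, and then $d=-A^2-A^{-2}$. ∎

Thus $X$ is self-dual, and $X\boxtimes-$ is exact. Define
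$$S_\lambda=X^\lambda\Big/\sum_j\operatorname{im}u_j .$$
The map $u_1$ induces $\kappa_\lambda:S_{\lambda-1}\to X\boxtimes S_\lambda$, whose cokernel is $S_{\lambda+1}$.

**Proposition 3.3.** *Every $\kappa_\lambda$ is injective. Moreover $S_\lambda\cong K_\lambda$ if $t\notin\mathbb Q_{<0}$, and $S_\lambda\cong K_\lambda'$ if $t\notin\mathbb Q_{>0}$.*

*Proof.* By (V2) and self-duality,
$$\operatorname{Hom}(W,(X\boxtimes M)')\cong\operatorname{Hom}(W\boxtimes X,M')\cong\operatorname{Hom}(W,X\boxtimes M').$$
Hence $(X\boxtimes M)'\cong X\boxtimes M'$.

Let $C_\lambda=K_\lambda$ in the first case and $C_\lambda=K'_\lambda$ in the second. In the second case $V'\cong V$ by (V1), and hence $X'\cong X$. So $C_\lambda\cong S_\lambda$ for $\lambda=0,1$ in both cases. Proposition 3.1, dualized in the second case, gives
$$0\to C_{\lambda-1}\to X\boxtimes C_\lambda\to C_{\lambda+1}\to0 .$$

We claim that $\operatorname{Hom}(C_{\lambda-1},C_{\lambda+1})=0$. Recall that $\Delta_{\lambda+1}-\Delta_{\lambda-1}=(\lambda+1)t-1$. In the first case, a nonzero map forces these two weights to be equal. The map is then surjective, which the characters exclude. In the second case, a nonzero map $K_{\lambda+1}\to K_{\lambda-1}$ would force $(\lambda+1)t\in\mathbb Z_{>0}$.

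Suppose $S_\mu\cong C_\mu$ for $\mu\le\lambda$. The map $\kappa_\lambda$ is adjoint to the surjection $X\boxtimes S_{\lambda-1}\to S_\lambda$, so it is nonzero. By the claim and $\operatorname{End}C_{\lambda-1}=\mathbb C$, it is a nonzero multiple of the inclusion above. So it is injective, with cokernel $C_{\lambda+1}$. ∎

## 4. The braided vertex operator algebra

By a *braided VOA* we mean a union $F$ of objects of $\mathcal C$, equipped with:

- a coaction of a coquasitriangular Hopf algebra, commuting with the Virasoro action;
- an equivariant associative unital product $m:F\boxtimes F\to F$ with $m\sigma=m\mathcal R$, where $\mathcal R$ is the $R$-matrix acting through the coactions.

By (V2), $Y=m\circ\mathcal Y$ then has the vacuum, translation, associativity and braided commutativity properties of [FZ1, §5.2], and its products converge to multivalued analytic functions. We allow logarithms and non-split extensions between sectors.

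Let $\mathcal T$ be the Temperley–Lieb category with loop value $d=-q-q^{-1}$. Its objects are the integers $n\ge0$. It is generated by $u$ and $e$ subject to the duality and loop relations of Proposition 3.2, and its morphism spaces have the planar diagrams as bases. It is braided by $A+A^{-1}ue$. Let $\dagger$ be the contravariant monoidal involution exchanging $u$ and $e$.

Proposition 3.2 gives a braided functor $\Phi:\mathcal T\to\mathcal C$ with $\Phi(n)=X^n$. There is also a monoidal functor $\omega$ to left or right $O_q$-comodules, given by
$$\omega(n)=E^{\otimes n},\qquad \omega(u)1=\sum J_{ab}\,\epsilon_a\otimes\epsilon_b,\qquad\omega(e)(\epsilon_a\otimes\epsilon_b)=J_{ab}.$$

**Definition.** Put
$$\mathbb F_t=\Bigl(\bigoplus_{n\ge0}X^n\otimes E^{\otimes n}\Bigr)\Big/\bigl\langle\,\Phi(f)a\otimes y-a\otimes\omega(f^\dagger)y\,\bigr\rangle,$$
where $f$ runs over the morphisms of $\mathcal T$.

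This is the coend of Tannakian reconstruction; compare [CKM, Mo]. The use of tilting modules at rational level has affine precedents in [Zh, MY2].

For $y\in E^{\otimes n}$ let $\iota_y:X^n\to\mathbb F_t$ be the induced map. The relations say
$$\iota_y\circ\Phi(f)=\iota_{\omega(f^\dagger)y}.\tag{4.1}$$
They span a two-sided ideal of the tensor algebra, generated by the relations for $f=u,e$. So $\mathbb F_t$ is an associative unital $O_q$-comodule algebra, with $m(\iota_y\boxtimes\iota_{y'})=\iota_{y\otimes y'}$.

In $\mathcal T$ we have $\sigma_{k,l}^\dagger=\sigma_{l,k}$. For $y\in E^{\otimes k}$ and $y'\in E^{\otimes l}$ it follows that
$$m\sigma(\iota_y\boxtimes\iota_{y'})=\iota_{y'\otimes y}\,\Phi(\sigma_{k,l})=\iota_{\omega(\sigma_{l,k})(y'\otimes y)} .$$
Since $\omega(\sigma)$ is the standard braiding of $O_q$-comodules, this is $m\sigma=m\mathcal R$. Hence $\mathbb F_t$ is a braided VOA.

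**Proposition 4.1.** *Let $\mathbb F_{\le n}$ be the image in $\mathbb F_t$ of the summands of degree at most $n$. For every $t$,*
$$\mathbb F_{\le n}/\mathbb F_{\le n-1}\cong S_n\otimes\nabla_n$$
*as Virasoro modules and comodules. In particular $\mathbb F_{\le0}=V$.*

*Proof.* A *$\mathcal T$-module* is a contravariant linear functor $G$ from $\mathcal T$ to vector spaces. Put
$$\Phi\otimes_{\mathcal T}G=\Bigl(\bigoplus_nX^n\otimes G(n)\Bigr)\Big/\langle\Phi(f)a\otimes y-a\otimes G(f)y\rangle .$$
This is right exact in $G$. Denote its left derived functors by $\operatorname{Tor}_k(G)$.

The module $P_n=\mathcal T(-,n)$ is projective, and $\Phi\otimes_{\mathcal T}P_n=X^n$. Let $D_n=P_n/\sum_ju_jP_{n-2}$. It has as a basis the diagrams with no arc joining two target points, and $\Phi\otimes_{\mathcal T}D_n=S_n$.

*Vanishing of Tor.* Let $\Sigma G$ be the module $k\mapsto G(k+1)$ obtained by adding a strand on the left. The functor $\Sigma$ is exact. Bending that strand gives $\Sigma P_n\cong P_{n+1}$, naturally in $n$. Since $X\boxtimes-$ is exact, we obtain
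$$\operatorname{Tor}_k(\Sigma G)\cong X\boxtimes\operatorname{Tor}_k(G)\tag{4.2}$$
whenever $G$ has a resolution by finite sums of the $P_n$.

Now $\Sigma D_n=P_{n+1}/\sum_{j\ge2}u_jP_{n-1}$. Its basis diagrams have either no arc between target points, or exactly one, joining the first two. So for $n\ge1$ there is an exact sequence
$$0\to D_{n-1}\xrightarrow{u_1}\Sigma D_n\to D_{n+1}\to0.\tag{4.3}$$
We have $D_0=P_0$ and $D_1=P_1$. By taking mapping cones, every $D_n$ has a resolution of the required kind.

The functor $\Phi\otimes_{\mathcal T}-$ sends the first map of (4.3) to $\kappa_n$, which is injective by Proposition 3.3. The long exact sequence and (4.2) now give, by induction on $n$,
$$\operatorname{Tor}_k(D_n)=0\qquad(k>0).\tag{4.4}$$

*The filtration.* Take $G(n)=E^{\otimes n}$ and $G(f)=\omega(f^\dagger)$, so that $\mathbb F_t=\Phi\otimes_{\mathcal T}G$. Let $G_n$ be the submodule generated by $G(0),\dots,G(n)$. Then
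$$G(n)/G_{n-1}(n)=E^{\otimes n}\Big/\sum_j\operatorname{im}\omega(u_j)=\nabla_n .$$
The rule $f\otimes y\mapsto G(f)y$ defines an equivariant surjection $D_n\otimes\nabla_n\to G_n/G_{n-1}$.

By (4.3) and $\Sigma D_0=D_1$, we have $\dim D_n(k+1)=\dim D_{n-1}(k)+\dim D_{n+1}(k)$, with $D_{-1}=0$. Hence
$$\sum_n(n+1)\dim D_n(k)=2^k=\dim G(k).$$
So all these surjections are isomorphisms. By (4.4), the sequences
$$0\to\Phi\otimes_{\mathcal T}G_{n-1}\to\Phi\otimes_{\mathcal T}G_n\to S_n\otimes\nabla_n\to0$$
are exact. Passing to the direct limit proves the proposition. ∎

**Comparison with [FZ1].** For $t\notin\mathbb Q$ the filtration splits, and $\mathbb F_t=\bigoplus K_\lambda\otimes\nabla_\lambda$. Let $F$ be any equivariant associative unital algebra on this space in which the product of $X\otimes E$ with itself has a nonzero component in $V$. The algebra of [FZ1] is of this kind. We show that $F\cong\mathbb F_t$.

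By Schur's lemma, the component in $V$ is $\gamma\,e\otimes\omega(e)$, and the other component kills the images of $u$ and $\omega(u)$. Rescale $X\otimes E$ so that $\gamma d=1$. Then (4.1) holds in $F$ for $f=u,e$, and we obtain an equivariant algebra map $\mathbb F_t\to F$.

Its kernel is a proper ideal and a sum of summands $K_\lambda\otimes\nabla_\lambda$. Let $f:2\lambda\to0$ be two Jones–Wenzl projectors followed by nested caps. Then $\Phi(f)\ne0$, so (4.1) shows that the square of the $\lambda$-th summand contains $V$. The kernel is therefore zero. Both sides have the same multiplicity-free decomposition, so the map is an isomorphism.

## 5. The BRST complex

From now on $\operatorname{Re}t\ge0$ and $N=2/t$. Bars denote objects attached to $-t$. Since $d$ is the same for $\pm t$, we use the same $\mathcal T$, $J$ and $\omega$ on both sides. We let $O=O_q$ coact on $\mathbb F=\mathbb F_t$ from the left and on $\bar{\mathbb F}=\mathbb F_{-t}$ from the right. By Proposition 3.3,
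$$S_\lambda\cong K_\lambda,\qquad\bar S_\mu\cong\bar K_\mu' .$$

The ghost space is freely generated from $|0\rangle$ by odd modes $b_n$ ($n\le-2$) and $c_n$ ($n\le1$), with $\{b_m,c_n\}=\delta_{m+n,0}$. These modes have weight $-n$ and degrees $-1$ and $1$ respectively. With $\mathcal L_n=L_n+\bar L_n$, the differential is
$$Q=\sum_nc_{-n}\mathcal L_n-\tfrac12\sum_{m,n}(m-n):c_{-m}c_{-n}b_{m+n}:\,.$$
It is the zero mode of a field, and satisfies $Q^2=0$ and $\{Q,b_n\}=L_n^{\rm tot}$ [FGZ, LZ]. Consequently only total weight zero contributes to cohomology. For $M\in\mathcal C$ and $\bar M\in\bar{\mathcal C}$ the weight-zero subcomplex is finite-dimensional.

The next lemma adapts the product of [LZ] to logarithmic intertwining operators.

**Lemma 5.1.** *There is a natural associative unital product*
$$*:H^k(M_1,\bar M_1)\otimes H^l(M_2,\bar M_2)\to H^{k+l}(M_1\boxtimes M_2,\bar M_1\boxtimes\bar M_2)$$
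*such that $(\sigma\otimes\bar\sigma)(\alpha_1*\alpha_2)=(-1)^{kl}\alpha_2*\alpha_1$.*

*Proof.* Let $\mathbb Y$ be the tensor product of the two universal intertwining operators and the ghost vertex operator. As a zero mode, $Q$ is a derivation of $\mathbb Y$. For cocycles $\alpha_1,\alpha_2$, all coefficients of $\mathbb Y(\alpha_1,z)\alpha_2$ are therefore cocycles, and they are exact if either $\alpha_j$ is. Moreover,
$$\partial_z\mathbb Y(\alpha_1,z)\alpha_2=Q\,\mathbb Y(b_{-1}\alpha_1,z)\alpha_2 .$$
So the class of $\mathbb Y(\alpha_1,z)\alpha_2$ is constant in $z$, and we define $\alpha_1*\alpha_2$ to be this class. The vacuum is a unit. Commutativity follows from the formula for $\sigma$, because $L_{-1}^{\rm tot}$ acts by zero on cohomology.

For associativity, take three cocycles of weight zero and a functional $\varphi$ on the weight-zero cochains that vanishes on coboundaries. Multiplying the associativity identities of the three tensor factors gives
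$$\varphi\bigl(\mathbb Y(\alpha_1,z_1)\mathbb Y(\alpha_2,z_2)\alpha_3\bigr)=\varphi\bigl(\mathbb Y(\mathbb Y(\alpha_1,z_1-z_2)\alpha_2,z_2)\alpha_3\bigr).$$
By absolute convergence we may group each side by total intermediate weight. An intermediate vector of nonzero weight is a cocycle, hence exact, and contributes zero. The weight-zero terms are $\varphi(\alpha_1*(\alpha_2*\alpha_3))$ and $\varphi((\alpha_1*\alpha_2)*\alpha_3)$. ∎

The lemma passes to unions of modules. Composing $*$ with $m\otimes\bar m$ gives the Lian–Zuckerman product on $H^\bullet=H^\bullet(\mathbb F,\bar{\mathbb F})$. It makes $H^\bullet$ an associative $O$-bicomodule algebra.

The next lemma is a case of the vanishing theorem of [FGZ].

**Lemma 5.2.** *If $h+\bar h=1$, then $H^\bullet(M(h),\bar M(\bar h)')$ is $\mathbb C$ in degrees $1$ and $2$ and zero elsewhere. If $h+\bar h\ne1$, it vanishes.*

*Proof.* Consider the finite-dimensional relative complex $\ker b_0\cap\ker L_0^{\rm tot}$, built on the ghost vector $c_1|0\rangle$. Filter it by the level in $M(h)\otimes\Lambda(b_{-1},b_{-2},\dots)$. The associated graded complex is the weight-zero part of the tensor product of the Lie algebra chain complex $C_\bullet(\mathfrak n,M(h))$ with the graded dual of $C_\bullet(\mathfrak n,\bar M(\bar h))$.

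Both Verma modules are free of rank one over $U(\mathfrak n)$. So the relative cohomology is $\mathbb C$ in degree $1$ when $h+\bar h-1=0$, and zero otherwise. The weight-zero absolute complex is an extension of the relative complex by a copy shifted up one degree. The long exact sequence gives the result. ∎

Write $[\,\cdot\,]$ for the indicator of a condition.

**Lemma 5.3.** *The series $\sum_k y^k\dim H^k(S_\lambda,\bar S_\mu)$ is bounded coefficientwise by*
$$(1+y)\Bigl([\lambda=\mu]+y\,[\,|\lambda-\mu|=N\,]+y^2\,[\lambda=\mu\text{ or }\lambda+\mu+2=N]\Bigr),$$
*with equality if $\lambda\ne\mu$. Also $H^\bullet(V,\bar V)=\mathbb C1\oplus\mathbb C\eta$, where $\eta=c_{-1}c_0c_1|0\rangle$.*

*Proof.* Put $m=\lambda+1$, $n=\mu+1$, $h_a=h_{a,1}(t)$ and $\bar h_b=h_{b,1}(-t)$. Use the resolutions
$$0\to M(h_{-m})\to M(h_m)\to S_\lambda\to0,\qquad0\to\bar S_\mu\to\bar M(\bar h_n)'\to\bar M(\bar h_{-n})'\to0 .$$
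We have $h_a+\bar h_b=1$ exactly when $a+b=0$ or $a-b=N$. By Lemma 5.2, the four terms of the resulting double complex contribute as follows.

| $(a,b)$ | Condition | Degrees |
|---|---|---|
| $(-m,n)$ | $m=n$ | $0,1$ |
| $(m,n)$ | $m-n=N$ | $1,2$ |
| $(-m,-n)$ | $n-m=N$ | $1,2$ |
| $(m,-n)$ | $m=n$ or $m+n=N$ | $2,3$ |

In the first row, $-m-n=N$ is excluded because $\operatorname{Re}N\ge0$. If $m\ne n$, at most one row contributes, which gives equality.

For $(V,\bar V)$, the weight-zero complex has basis $|0\rangle$, $c_0|0\rangle$, $c_{-1}c_1|0\rangle$, $\eta$. Its only nonzero differential is $Qc_0|0\rangle=\pm2c_{-1}c_1|0\rangle$. ∎

## 6. Proof of Theorem A

### Step 1. The generator

Let $\phi=x\otimes\bar x\otimes|0\rangle$. It has weight $-1$. Put
$$\xi=(L_{-1}-\bar L_{-1}-t\,b_{-2}c_1)\phi .$$
This is the ground ring generator of [Wi, LZ], also used in [FZ1]. The singular vector relations give $(L_{-1}^2-\bar L_{-1}^2)\phi=t\mathcal L_{-2}\phi$. Using this and $2(\Delta_1-\bar\Delta_1)=3t$, we find
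$$Q(L_{-1}-\bar L_{-1})\phi=t(c_1\mathcal L_{-2}+3c_{-1})\phi,\qquad Q\,b_{-2}c_1\phi=(c_1\mathcal L_{-2}+3c_{-1})\phi .$$
So $\xi$ defines a class in $H^0(X,\bar X)$. Write $\xi^2=\xi*\xi\in H^0(X^2,\bar X^2)$.

### Step 2. Its square

We claim that there is $\gamma\ne0$ with
$$(1\otimes\bar e)\xi^2=\gamma\,(u\otimes1)1,\qquad(e\otimes1)\xi^2=\gamma\,(1\otimes\bar u)1.\tag{6.1}$$

By Proposition 3.3, the sequence $0\to V\xrightarrow uX^2\to S_2\to0$ is exact, as is its barred version. By Lemma 5.3, $H^0(S_2,\bar V)=H^0(V,\bar S_2)=0$. So the two equations hold with some constants $\gamma$ and $\gamma'$ respectively.

Lemma 5.1 gives $(\sigma\otimes1)\xi^2=(1\otimes\bar\sigma^{-1})\xi^2$. Since $\sigma=A+A^{-1}ue$ and $\bar\sigma^{-1}=A+A^{-1}\bar u\bar e$, this yields
$$\gamma'(u\otimes\bar u)1=\gamma\,(u\otimes\bar u)1 .$$
The cokernel of $u\otimes\bar u$ is filtered by modules $S_\lambda\otimes\bar S_\mu$, so it has no cohomology in degree $-1$. Hence $(u\otimes\bar u)1\ne0$, and $\gamma=\gamma'$.

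To show $\gamma\ne0$, project $(1\otimes\bar e)\mathbb Y(\xi,z)\xi$ to $Z_1\otimes(\bar V/\mathfrak n)\otimes\mathbb C|0\rangle$. By (3.4), the two-point functions of $x$ and $\bar x$ project to
$$F=z^{L_0+1-3t/2}w,\qquad\bar F=\gamma_0\,z^{1+3t/2}.$$
Here $\gamma_0\ne0$, because $\bar e$ is surjective by Proposition 3.2.

Modulo $\mathfrak n$, the operator $L_{-1}$ acts as $\partial_z$ in the first argument and as $-\partial_z$ in the second. The two-point function of $b_{-2}c_1|0\rangle$ is $z^{-2}$, and the mixed terms project to zero. So the projection equals
$$t^2z^{-2}F\bar F-(F''\bar F-2F'\bar F'+F\bar F'')=\gamma_0\bigl(t^2-(L_0-3t)^2+L_0+2\bigr)z^{L_0}w .$$
Using $L_0(L_0-\Delta_2)w=0$ and $\Delta_2=2t-1$, this simplifies to
$$2\gamma_0(1+2t)(L_0-\Delta_2)w.\tag{6.2}$$

We have $1+2t\ne0$. Suppose $(L_0-\Delta_2)w=0$. Then $\dim Z_1=1$, so $X^2$ is a highest weight module and $ue$ is a scalar. As $u$ is not surjective, $ue=0$. This contradicts $e_2u_1e_1u_2=\mathrm{id}_X$. So (6.2) is nonzero.

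Thus $(1\otimes\bar e)\xi^2$ is represented by a nonzero cochain of weight zero. Ghost vectors of degree $-1$ have weight at least $2$, while the weights of $X^2\otimes\bar V$ have real part at least $-1$. So there are no cochains of degree $-1$ and weight zero. The class is therefore nonzero, and $\gamma\neq0$.

Rescale $\xi$ so that $\gamma=1$.

### Step 3. A map $O\to H^0$

Define
$$\Theta(T_{ab})=(\iota_{\epsilon_a}\otimes\bar\iota_{\epsilon_b})\xi\in H^0 .$$
Then $\Theta(T_{ac})\Theta(T_{bd})=(\iota_{\epsilon_a\otimes\epsilon_b}\otimes\bar\iota_{\epsilon_c\otimes\epsilon_d})\xi^2$. Identify $V$ and $\bar V$ with their images in $\mathbb F$ and $\bar{\mathbb F}$. By (4.1),
$$\sum_{c,d}J_{cd}\,\bar\iota_{\epsilon_c\otimes\epsilon_d}=\bar e,\qquad\iota_{\epsilon_a\otimes\epsilon_b}\circ u=J_{ab}.$$
Together with (6.1), these give
$$\sum_{c,d}J_{cd}\,\Theta(T_{ac})\Theta(T_{bd})=(\iota_{\epsilon_a\otimes\epsilon_b}\otimes\bar e)\xi^2=(\iota_{\epsilon_a\otimes\epsilon_b}u\otimes1)1=J_{ab}.$$
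The second relation of (2.1) follows in the same way from the second equation of (6.1). So $\Theta:O\to H^0$ is a unital algebra map. It respects both coactions, because it does so on generators.

### Step 4. Reduction to coinvariants

Through $\Theta$, each $H^k$ is a left Hopf module over $O$. Let $\Gamma$ be the functor of left coinvariants. The fundamental theorem of Hopf modules [Sw, Theorem 4.1.1] says that multiplication is an isomorphism
$$O\otimes B^k\xrightarrow{\ \sim\ }H^k,\qquad B^k=\Gamma H^k.\tag{6.3}$$
It also respects the right coaction, taken diagonally on the source. We claim that
$$B^\bullet\cong H^\bullet(V,\bar{\mathbb F}).\tag{6.4}$$

Let $C_n^\bullet$ be the weight-zero complex of $(\mathbb F_{\le n},\bar{\mathbb F}_{\le n})$. It is finite-dimensional. By Proposition 4.1 and (Q1), its terms are $\Gamma$-acyclic and $\Gamma\mathbb F_{\le n}=V$. So there is a hypercohomology spectral sequence
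$$R^a\Gamma\bigl(H^b(C^\bullet_n)\bigr)\Longrightarrow H^{a+b}(V,\bar{\mathbb F}_{\le n}).$$
By Lemma 5.3 it is concentrated in $0\le b\le3$.

The functors $R^a\Gamma$ are computed by the cobar complex and commute with direct limits. Let $n\to\infty$. By (6.3), $H^b$ is cofree, so $R^a\Gamma(H^b)=0$ for $a>0$. This proves (6.4).

### Step 5. Computing $B^\bullet$

The filtration of $\bar{\mathbb F}$ gives a spectral sequence of right comodules converging to $B^\bullet$, with first page $\bigoplus_\mu H^\bullet(V,\bar S_\mu)\otimes\nabla_\mu$. By Lemma 5.3 its nonzero terms are:

- $\nabla_0$ in degrees $0$ and $3$;
- $\nabla_N$ in degrees $1$ and $2$, if $N\in\mathbb Z_{\ge1}$;
- $\nabla_{N-2}$ in degrees $2$ and $3$, if $N\in\mathbb Z_{\ge3}$.

The unit lies in the lowest step of the filtration, and there is nothing in degree $-1$. So $B^0=\mathbb C1$ for every $t$. By (6.3), $\Theta$ is an isomorphism. **This proves (1).**

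If $N\notin\mathbb Z$, then $B^\bullet=\mathbb C1\oplus\mathbb C\eta$. The class $\eta$ comes from $H^\bullet(V,\bar V)$, so it commutes with $H^0$ by Lemma 5.1. Its square vanishes for degree reasons. **This proves (2).**

Now let $N\in\mathbb Z_{\ge1}$. Then $q$ is a primitive $N$-th root of unity. We have $\ell=N$ for odd $N$ and $\ell=N/2$ for even $N$.

*Possible composition factors.* By (Q2), each composition factor $E_a$ of $\nabla_\lambda$ has $a+1\equiv\pm(\lambda+1)\pmod N$. By Proposition 4.1 and Lemma 5.3, every simple subquotient $E_a\otimes E_b$ of the bicomodule $H^k$ therefore satisfies
$$a+1\equiv\pm(b+1)\pmod N .$$

Suppose $E_\nu$ occurs in $B^k$. The bicomodule $O$ contains $E_0\otimes E_0$ and $E_1\otimes E_1$. So by (6.3), both $E_0\otimes E_\nu$ and $E_1\otimes E_{\nu+1}$ occur in $H^k$. Hence $\nu+1\equiv\pm1$ and $\nu+2\equiv\pm2\pmod N$.

If $N\nmid\nu$, these congruences give $\nu\equiv-2\equiv-4$. Then $N\mid2$, and so $N\mid\nu$, a contradiction. Thus $N\mid\nu$. Comparing with the first page, only $E_0$ and $E_N$ can occur in $B^\bullet$.

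*Multiplicity of $E_N$.* On the first page, $E_N$ occurs only in the term $\mu=N$, once in degree $1$ and once in degree $2$. Differentials strictly lower $\mu$, so both copies survive.

*Multiplicity of $E_0$.* If $N$ is odd or $N=2$, then by (Q2) $E_0$ occurs only for $\mu=0$. It survives in degrees $0$ and $3$.

If $N\ge4$ is even, $E_0$ also occurs once in $\nabla_{N-2}$, and does not occur in $\nabla_N$. Taking Euler characteristics gives
$$[B^3:E_0]=[B^2:E_0]+1 .$$
To bound the left side, note that $E_{N-1}=\nabla_{N-1}$ occurs in no other $\nabla_\lambda$, by (Q2). Lemma 5.3 then shows that $E_{N-1}\otimes E_{N-1}$ occurs at most once in $H^3$. It occurs in $O$ as a space of matrix coefficients. So (6.3) forces $[B^3:E_0]\le1$. Hence $[B^3:E_0]=1$ and $[B^2:E_0]=0$.

In all cases $B^0\cong B^3\cong\mathbb C$ and $B^1\cong B^2\cong E_N$. Finally, $\dim E_N=N/\ell+1$, which is $2$ for odd $N$ and $3$ for even $N$. **This proves (3).** ∎

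## 7. Proof of Theorem B

Let $t\notin\mathbb Q$. Since $c(1/t)=c(t)$ and $h_{r,s}(1/t)=h_{s,r}(t)$, the algebras $\mathbb F_t$ and $\mathbb F_{1/t}$ lie in the same braided category. Define their braided tensor product
$$\mathbb D_t=\mathbb F_t\boxtimes\mathbb F_{1/t},\qquad m_{\mathbb D}=(m\boxtimes\tilde m)(1\boxtimes\sigma\boxtimes1).$$
This is an associative unital comodule algebra over $\mathbb O=O_q\otimes O_{\tilde q}$, containing both factors. By (V3) it has the decomposition stated in Theorem B.

**Braided commutativity.** We have
$$h_{\lambda+1,\mu+1}-h_{\lambda+1,1}-h_{1,\mu+1}=-\lambda\mu/2 .$$
By the balancing identity, the double braiding of $L(h_{\lambda+1,1})$ with $L(h_{1,\mu+1})$ is therefore $(-1)^{\lambda\mu}$.

Expand $m_{\mathbb D}\sigma_{\mathbb D,\mathbb D}$ by the hexagon axioms on the summands $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$. It consists of the middle crossing used in $m_{\mathbb D}$, one crossing of the two copies of $\mathbb F_t$, one crossing of the two copies of $\mathbb F_{1/t}$, and a double crossing of $\lambda_1$ with $\mu_2$. Hence
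$$m_{\mathbb D}\sigma=(-1)^{\lambda_1\mu_2}\,m_{\mathbb D}\,\mathcal R\tilde{\mathcal R}.$$
The sign is a bicharacter of the $(\mathbb Z/2)^2$-grading of $\mathbb O$-comodules by parity of weights. So $(-1)^{\lambda_1\mu_2}\mathcal R\tilde{\mathcal R}$ is an $R$-matrix for $\mathbb O$, and $\mathbb D_t$ is a braided VOA.

**The map from the modular double.** Assume $\operatorname{Re}t\ge0$, so that also $\operatorname{Re}(1/t)\ge0$. Step 3 of Section 6, applied to $t$ and $1/t$, gives equivariant algebra maps from $O_q$ and $O_{\tilde q}$ to $H^0(\mathbb D_t,\mathbb D_{-t})$.

Let $\alpha\in H^0(\mathbb F_t,\mathbb F_{-t})$ and $\tilde\alpha\in H^0(\mathbb F_{1/t},\mathbb F_{-1/t})$. By the definition of $m_{\mathbb D}$ and Lemma 5.1,
$$\tilde\alpha\cdot\alpha=(\sigma\otimes\bar\sigma)(\tilde\alpha*\alpha)=\alpha*\tilde\alpha=\alpha\cdot\tilde\alpha .$$
So the two images commute, and we obtain a bicomodule algebra map $\mathbb O\to H^0(\mathbb D_t,\mathbb D_{-t})$.

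**Coinvariants.** Neither $q$ nor $\tilde q$ is a root of unity, so $\mathbb O$-comodules are semisimple and taking coinvariants commutes with cohomology. The coinvariants of $\mathbb D_t$ are $V$. The fundamental theorem of Hopf modules gives
$$H^\bullet(\mathbb D_t,\mathbb D_{-t})\cong\mathbb O\otimes H^\bullet(V,\mathbb D_{-t}).$$

Resolve $V$ by the two modules $M(h_{\pm1,1})$. By (V1), the self-contragredient module $\bar L(\bar h_{r,s})$ has a coresolution by the two modules $\bar M(\bar h_{\pm r,s})'$.

Since $h_{r,s}(t)+h_{-r,s}(-t)=1$, Lemma 5.2 shows that $H^\bullet(V,\bar L(\bar h_{r,s}))$ vanishes unless
$$(\pm t-1)^2=(\pm rt-s)^2$$
for some choice of signs. As $t\notin\mathbb Q$, this forces $r=s=1$. Therefore
$$H^\bullet(V,\mathbb D_{-t})=H^\bullet(V,\bar V)=\mathbb C1\oplus\mathbb C\eta .$$
As before, $\eta$ commutes with $H^0$ and has square zero. This proves Theorem B. ∎
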